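\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\jet}{J^+}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ell}{Ell}
\renewcommand{\phi}{\varphi}

\title{A Short Proof of $C^2$ Interpolation with Range Restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

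\begin{document}
\maketitle

\begin{abstract}
Let $E\subset\Rn$ consist of $N$ points, and let $f$ map $E$ into a closed interval. Fefferman, Jiang, and Luli constructed an operator of bounded depth that extends $f$ to a $C^2$ function with values in the same interval and nearly least norm, and they computed it in $O(N\log N)$ operations. We give a short proof of their theorem. We take the gradient of the unconstrained Fefferman--Klartag interpolant, multiply it at each point of $E$ by an explicit $n\times n$ matrix, and apply Whitney's extension. No induction on the dimension is needed, and the interval may be a half-line.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $C^2(\Rn)$ be the space of twice continuously differentiable functions $F:\Rn\to\R$ for which
\[
\norm{F}_{C^2(\Rn)}:=\max_{|\alpha|\le 2}\ \sup_{x\in\Rn}|\partial^\alpha F(x)|<\infty .
\]
A constant is \emph{controlled} if it depends on $n$ alone. For a finite set $E\subset\Rn$ and a nonempty closed interval $I\subset\R$, let $C^2(E,I)$ be the set of functions $f:E\to I$, and put
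\[
\norm{f}_{C^2(E,I)}:=\inf\bigl\{\norm{F}_{C^2(\Rn)} : F=f\text{ on }E,\ F(\Rn)\subset I\bigr\}.
\]
We omit $I$ from the notation when $I=\R$. This paper concerns the following problem.

\begin{problem}\label{prob}
Given $f\in C^2(E,I)$, compute a function $F:\Rn\to I$ such that
\begin{enumerate}[(A)]
\item $F=f$ on $E$, and
\item $\norm{F}_{C^2(\Rn)}\le C(n)\norm{f}_{C^2(E,I)}$.
\end{enumerate}
\end{problem}

Computing $F$ means doing some one-time work, after which we can return the two-jet $\jet_xF$ (the Taylor polynomial of degree two) at any requested point $x$.

For $I=\R$ this is the finite form of Whitney's extension problem \cite{W34}. Building on the finiteness principles of Brudnyi and Shvartsman \cite{BS01} and Fefferman \cite{F05}, Fefferman and Klartag \cite{FK1,FK2} solved it by a linear operator and an efficient algorithm. For $I=[0,\infty)$, Fefferman, Israel, and Luli \cite{FIL17} proved a finiteness principle, and Jiang and Luli \cite{JL20,JL20E,JL21} found an operator and an algorithm in the plane. Fefferman, Jiang, and Luli \cite{FJL} then treated compact intervals in every dimension. To state their results we need the following terms.

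\begin{definition}
Let $\Xi$ be a map defined on $C^2(E,I)\times[0,\infty)$. A set $S\subset E$ is a \emph{source} of $\Xi$ if $\Xi(f,M)$ is determined by $f|_S$ and $M$. The map has \emph{depth} $D$ if it has a source with at most $D$ points. An \emph{efficient representation} of $\Xi$ consists of such a source and a procedure that computes $\Xi(f,M)$ from $f|_S$ and $M$ in a controlled number of operations.
\end{definition}

In the three theorems below, $E\subset\Rn$ has $N$ points, $C$ and $D$ are controlled constants, and $I$ ranges over all nonempty closed intervals other than $\R$.

\begin{theorem}\label{thm.op}
There are maps $\E_I:C^2(E,I)\times[0,\infty)\to C^2(\Rn)$ with the following properties.
\begin{enumerate}[(A)]
\item If $\norm{f}_{C^2(E,I)}\le M$, then $\E_I(f,M)$ takes its values in $I$, agrees with $f$ on $E$, and has norm at most $CM$.
\item For each $x\in\Rn$, the map $\Xi_{I,x}(f,M):=\jet_x\E_I(f,M)$ has a source $S(x)$ that is independent of $I$ and has at most $D$ points.
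\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm.alg}
The maps in Theorem \ref{thm.op} can be chosen so that the following holds. After one-time work on $E$, using $CN\log N$ operations and $CN$ storage, we can answer any query $(I,x)$ in $C\log N$ operations. The answer is an efficient representation of $\Xi_{I,x}$ with source $S(x)$.
\end{theorem}

\begin{theorem}\label{thm.fp}
Using $CN\log N$ operations and $CN$ storage, we can compute from $E$ subsets $S_1,\dots,S_L\subset E$ such that
\begin{enumerate}[(A)]
\item $L\le CN$, and $\#S_\ell\le C$ for each $\ell$;
\item for every $I$ and every $f:E\to I$,
\[
\max_\ell\norm{f}_{C^2(S_\ell,I)}\le\norm{f}_{C^2(E,I)}\le C\max_\ell\norm{f}_{C^2(S_\ell,I)}.
\]
\end{enumerate}
\end{theorem}

For $I=[-\tau,\tau]$ these are Theorems 1.1, 1.2, and 1.4 of \cite{FJL}. (We follow the numbering of the arXiv version.) They give the two algorithms of that paper, which together solve Problem \ref{prob}. Both algorithms start with $CN\log N$ operations of one-time work on $E$ and use $CN$ storage.

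\begin{algo}[Interpolant]\label{alg.1}
Read $I$, $f$, and a number $M\ge\norm{f}_{C^2(E,I)}$. Then, for any query point $x$, return $\jet_x\E_I(f,M)$ in $C\log N$ operations.
\end{algo}

\begin{algo}[Norm]\label{alg.2}
Given $I$ and $f$, return $\norm{f}_{C^2(E,I)}$ up to a controlled factor in $CN$ operations.
\end{algo}

The proof in \cite{FJL} is, to our knowledge, the only earlier one that works in all dimensions. It is an induction on $n$. A Calder\'on--Zygmund decomposition places $E$ locally on hypersurfaces, and these are flattened by diffeomorphisms. The local solutions are then joined, through a case analysis, by means of transition jets obtained from quadratic programs. The proof below uses none of these steps.

Here is our strategy. By Whitney's construction, it is enough to choose compatible gradients $p(x)$, $x\in E$, with $|p(x)|\le CMr(x)$, where
\[
r(x):=\sqrt{\dist(f(x),\R\setminus I)/M}.
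\]
The gradient $g$ of an unconstrained interpolant is compatible, but it may be too large. We are free to change $g(x)$ by a vector in $CM\sigma(x)$, where $\sigma(x)$ consists of the gradients at $x$ of the functions of norm at most one that vanish on $E$, provided that the change is Lipschitz in $x$. The main step, Lemma \ref{lem.global}, replaces $\sigma(x)$ by a comparable ellipsoid, the image of the unit ball under a matrix $A(x)$ that is \emph{Lipschitz} in $x$. This step involves only $E$. The required gradients are then
\begin{equation}\label{eq.formula}
p(x):=r(x)^2\bigl(A(x)A(x)^*+r(x)^2\,\Id\bigr)^{-1}g(x).
\end{equation}
This formula damps $g(x)$ along the axes of the ellipsoid that are longer than $r(x)$, and leaves it nearly unchanged along the others.

We quote two results, both about interpolation without constraints. One is the Fefferman--Klartag operator (Theorem \ref{thm.FK}), which is also an input to \cite{FJL}. The other, needed only for Theorem \ref{thm.fp}, is a theorem of Fefferman (Theorem \ref{thm.F}). No result of \cite{FJL} is assumed.

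Several ideas come from earlier work. The view of second-order interpolation as a Lipschitz selection problem is due to Brudnyi and Shvartsman \cite{BS01}, and the sets $\sigma(x)$ come from \cite{F05}. The reduction to the bound on $|p(x)|$ appears in \cite{FJL} and, for nonnegative functions, in \cite{JL20}. The fact that the Fefferman--Klartag data determine $\sigma(x)$ through boundedly many points is used in \cite[Lemma 6.2]{FJL}, and our Lemma \ref{lem.local} is a variant of it. Formula \eqref{eq.formula} is the residual in Tikhonov regularization, and we estimate it by the usual perturbation argument for least-norm solutions; see \cite{We73}. The contribution of this paper is the Lipschitz family of ellipsoids and its use in \eqref{eq.formula}.

\section{Notations}

The letters $c$, $C$, $K$ denote positive controlled constants, whose values may change from line to line. We write $|\cdot|$ for the Euclidean norm of a vector and for the operator norm of a matrix, and $A^*$ for the transpose of $A$. It is convenient to use
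\[
\norm{F}:=\sup_{x\in\Rn}\max\{|F(x)|,|\nabla F(x)|,|\nabla^2F(x)|\},
\]
which is within a controlled factor of $\norm{F}_{C^2(\Rn)}$. We set
\[
h_I(s):=\dist(s,\R\setminus I),\qquad d_S(x):=\min\{1,\dist(x,S)\},
\]
with $h_\R\equiv\infty$. Fix a $C^2$ function $\chi:\Rn\to[0,1]$, piecewise polynomial in $|x|^2$, that equals $1$ for $|x|\le 1/2$ and $0$ for $|x|\ge1$.

A \emph{Whitney field} on a finite set $S$ is a pair $(f,p)$ with $f:S\to\R$ and $p:S\to\Rn$. Its norm $\norm{(f,p)}_S$ is the least $M$ such that, for all $x,y\in S$,
\begin{gather*}
|f(x)|\le M,\qquad |p(x)|\le M,\qquad |p(x)-p(y)|\le M|x-y|,\\
|f(y)-f(x)-p(x)\cdot(y-x)|\le M|x-y|^2 .
\end{gather*}
Taylor's theorem gives $\norm{(F,\nabla F)}_S\le\norm F$.

For a matrix $A$ with $n$ rows, let $\Ell(A):=\{Aa:|a|\le1\}\subset\Rn$. The semi-axes of this ellipsoid are the singular values $s_1(A)\ge\dots\ge s_n(A)$, that is, the square roots of the eigenvalues of $AA^*$. By the min-max principle,
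\begin{equation}\label{eq.minmax}
s_j(A)=\min_{\dim V=j-1}\ \max_{v\in\Ell(A)}\dist(v,V),
\end{equation}
where $V$ runs over linear subspaces of $\Rn$. In particular, $|s_j(A)-s_j(A')|\le|A-A'|$, and adjoining columns to $A$ does not decrease $s_j(A)$.

We use the model of computation of \cite{FK1,FK2}. Real numbers are exact, and arithmetic, comparisons, $\exp$, $\log$, and the integer part each cost one operation. In operation counts, $\log N$ stands for $\log(N+1)$. The set $E$ is nonempty and is fixed from now on.

\section{Preliminary data structure}

\subsection{The unconstrained operator}

\begin{theorem}[Fefferman and Klartag \cite{FK1,FK2}]\label{thm.FK}
There is a linear map $T:C^2(E)\to C^2(\Rn)$ with the following properties.
\begin{enumerate}[(A)]
\item $Tf=f$ on $E$, and $\norm{Tf}\le C\norm{f}_{C^2(E)}$.
\item For each $x\in\Rn$ there are a set $Z(x)\subset E$ with $\#Z(x)\le C$ and polynomials $P_{x,y}$, independent of $f$, such that $\jet_xTf=\sum_{y\in Z(x)}f(y)P_{x,y}$.
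\item After one-time work on $E$, using $CN\log N$ operations and $CN$ storage, we can compute $Z(x)$ and the $P_{x,y}$ for any given $x$ in $C\log N$ operations.
\end{enumerate}
\end{theorem}

This is the form in which the theorem is quoted in \cite[Section 5]{FJL}. We assume that the one-time work has been done. Adding a point if necessary, we also assume that $Z(x)$ is nonempty. For a function $\psi$ on $\Rn$ we write $T\psi$ for $T(\psi|_E)$.

An \emph{approximate projection} onto a finite set $S$ is a map $\pi:\Rn\to S$ such that $\min\{1,|x-\pi(x)|\}\le Kd_S(x)$ for all $x$, with $K$ controlled.

\begin{lemma}\label{lem.near}
Let $\pi(x)$ be a point of $Z(x)$ nearest to $x$, with ties broken by a fixed rule. Then $\pi$ is an approximate projection onto $E$.
\end{lemma}

\begin{proof}
Put $R:=\min\{1,|x-\pi(x)|\}$. We may suppose that $d_E(x)<R/2$. Choose $y\in E$ with $|x-y|=d_E(x)$. The function $\psi:=R^2\chi((\cdot-x)/R)$ has $\norm\psi\le C$ and vanishes on $Z(x)$. Hence $\jet_xT\psi=0$, and Taylor's theorem gives $R^2=\psi(y)=T\psi(y)\le C|x-y|^2$.
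\end{proof}

\subsection{Whitney balls}

We shall use Whitney's covering for several Lipschitz functions, each of which can be computed only up to a constant factor.

Let $\rho:\Rn\to[0,1]$ be $1$-Lipschitz, and let $t$ be any function with $t\le\rho\le Kt$, where $K\ge1$. Define $\B(t)$ to be the family of closed balls $B$ whose center $z_B$ and radius $\delta_B$ satisfy
\begin{equation}\label{eq.balls}
\delta_B\in2^{\mathbb Z},\qquad z_B\in\frac{\delta_B}{n}\mathbb Z^n,\qquad \frac{t(z_B)}{16K}\le\delta_B\le\frac{t(z_B)}2 .
\end{equation}
Put $\chi_B(x):=\chi((x-z_B)/\delta_B)$.

\begin{lemma}\label{lem.balls}
The family $\B(t)$ has the following properties.
\begin{enumerate}[(A)]
\item If $x\in B\in\B(t)$, then $c\rho(x)\le\delta_B\le\rho(x)$.
\item If $\rho(x)>0$, then $\chi_B(x)=1$ for some $B\in\B(t)$.
\item The family is locally finite in $\{\rho>0\}$. Each point $x$ lies in at most $C$ of the balls, and these can be listed using $C$ operations and $C$ evaluations of $t$.
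\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in B$, then $|x-z_B|\le\rho(z_B)/2$, so $\rho(z_B)/2\le\rho(x)\le2\rho(z_B)$. With \eqref{eq.balls}, this gives (A).

For (B), choose $\delta\in2^{\mathbb Z}$ with $\rho(x)/(8K)\le\delta<\rho(x)/(4K)$, and choose $z\in(\delta/n)\mathbb Z^n$ with $|x-z|\le\delta/2$. Then $\rho(x)/(2K)\le t(z)\le2\rho(x)$. Hence the ball with center $z$ and radius $\delta$ satisfies \eqref{eq.balls}.

By (A), a ball containing $x$ has $ct(x)\le\delta_B\le Kt(x)$. This leaves at most $C$ radii, and at most $C$ centers for each radius. We test each candidate against \eqref{eq.balls}. Local finiteness follows from (A) and the continuity of $\rho$.
\end{proof}

\section{Whitney fields with range restriction}

\subsection{Glaeser's inequality}

\begin{lemma}[\cite{G63}]\label{lem.Glaeser}
If $F:\Rn\to I$ and $\norm F\le M$ with $M>0$, then $|\nabla F|^2\le2M\,h_I(F)$.
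\end{lemma}

\begin{proof}
If $\lambda$ is a finite lower endpoint of $I$, then for all $v$,
\[
0\le F(x+v)-\lambda\le F(x)-\lambda+\nabla F(x)\cdot v+\tfrac12M|v|^2 .
\]
Take $v=-\nabla F(x)/M$. An upper endpoint is handled in the same way.
\end{proof}

\subsection{Whitney's Extension Theorem}

The next lemma is a converse. We call a Whitney field $(f,p)$ \emph{$I$-admissible} if $f$ takes its values in $I$ and $p$ vanishes wherever $h_I(f)$ does. Here $I=\R$ is allowed.

\begin{lemma}\label{lem.Whitney}
Let $\pi$ be an approximate projection onto a finite set $S$. There is a map $\W_{S,I}$ from $I$-admissible fields on $S$ to $C^2(\Rn)$, linear when $I=\R$, such that $F=\W_{S,I}(f,p)$ has the following properties.
\begin{enumerate}[(A)]
\item $F$ takes its values in $I$, and $(F,\nabla F)=(f,p)$ on $S$.
\item If $M>0$, $\norm{(f,p)}_S\le M$, and $|p|^2\le Mh_I(f)$ on $S$, then $\norm F\le CM$.
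\item Given $x$, and using $C$ operations and $C$ evaluations of $\pi$, we can produce a set $Y(x)\subset S$ of at most $C$ points, independent of $I$, $f$, $p$, and a procedure that computes $\jet_xF$ from $I$ and $(f,p)|_{Y(x)}$ in $C$ operations.
\end{enumerate}
\end{lemma}

\begin{proof}
Every admissible field satisfies the hypothesis of (B) for some $M$. Fix such an $M$; the construction will not depend on it. For $y\in S$ let $\eta_y:=\min\{1,h_I(f(y))/|p(y)|\}$, with $\eta_y:=1$ if $p(y)=0$, and define
\[
F_y(x):=f(y)+\chi\Bigl(\frac{x-y}{\eta_y}\Bigr)\,p(y)\cdot(x-y).
\]
This function has value $f(y)$ and gradient $p(y)$ at $y$. It takes its values in $I$, because $|F_y-f(y)|\le\eta_y|p(y)|\le h_I(f(y))$. Also $\norm{F_y}\le|f(y)|+C|p(y)|/\eta_y\le CM$. This bound, Taylor's theorem, and $\norm{(f,p)}_S\le M$ give
\begin{equation}\label{eq.compat}
|\nabla^k(F_y-F_{y'})(x)|\le CM\min\{1,|x-y|+|x-y'|\}^{2-k}\qquad(k=0,1,2).
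\end{equation}

Apply Lemma \ref{lem.balls} with $\rho=d_S$ and $t(x)=K^{-1}\min\{1,|x-\pi(x)|\}$. On $\Rn\setminus S$, the functions $\theta_B:=\chi_B/\sum_{B'}\chi_{B'}$ form a partition of unity with $|\nabla^k\theta_B|\le Cd_S^{-k}$ for $k\le2$. Put $y_B:=\pi(z_B)$. For $x\in B$ we have
\begin{equation}\label{eq.yB}
\min\{1,|x-y_B|\}\le\delta_B+Kt(z_B)\le Cd_S(x).
\end{equation}
Define $F:=\sum_B\theta_BF_{y_B}$ on $\Rn\setminus S$, and $F:=f$ on $S$. When $I=\R$, all $\eta_y$ equal $1$, so $F$ is linear in $(f,p)$.

If $x$ is close enough to $y\in S$, then \eqref{eq.yB} forces $y_B=y$ for every $B\ni x$. Thus $F=F_y$ near $y$, and $F$ is twice continuously differentiable on $\Rn$. Since $I$ is convex, (A) follows.

Given $x\notin S$, pick a ball $B_0\ni x$ and write
\[
F=F_{y_{B_0}}+\sum_B\theta_B\,(F_{y_B}-F_{y_{B_0}}).
\]
By \eqref{eq.compat} and \eqref{eq.yB}, the derivatives of order $k\le2$ of the sum are at most $CMd_S(x)^{2-k}\le CM$ at $x$. This proves (B).

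For (C), note that $x\in S$ exactly when $\pi(x)=x$. In that case take $Y(x)=\{x\}$. Otherwise take $Y(x)=\{y_B:B\ni x\}$, and compute these points and the jets $\jet_x\theta_B$ by Lemma \ref{lem.balls}(C).
\end{proof}

For $S=E$ we use the map $\pi$ of Lemma \ref{lem.near}, which costs $C\log N$ operations per evaluation. For a set $S$ of controlled size we use a nearest point, which costs $C$ operations.

\section{Homogeneous convex sets}

Define
\[
\N:=\{\phi\in C^2(\Rn):\phi=0\text{ on }E,\ \norm\phi\le1\},\qquad \sigma(x):=\{\nabla\phi(x):\phi\in\N\}.
\]
The set $\sigma(x)$ is convex and symmetric. It contains a neighborhood of $0$, since $y\mapsto\chi((y-x)/\eta)\,v\cdot(y-x)$ vanishes on $E$ when $\eta$ is small. By Taylor's theorem,
\begin{equation}\label{eq.sigma}
|v|\le1\quad\text{and}\quad|v\cdot(y-x)|\le|x-y|^2\qquad\text{for }x,y\in E,\ v\in\sigma(x).
\end{equation}

\subsection{Local ellipsoids}

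We first construct a Lipschitz family of ellipsoids that lies inside $\sigma$ everywhere and is comparable to $\sigma$ at one prescribed point.

\begin{lemma}\label{lem.local}
For each $z\in\Rn$ there is a matrix-valued $C^1$ function $G_z$ on $\Rn$, with $n$ rows and at most $C$ columns, such that the following hold.
\begin{enumerate}[(A)]
\item $G_z$ is $1$-Lipschitz, and $\Ell(G_z(x))\subset\sigma(x)$ for every $x$.
\item $\sigma(z)\subset C\Ell(G_z(z))$. In particular, $G_z(z)$ has rank $n$.
\item Given $z$ and $x$, we can compute $G_z(x)$ in $C\log N$ operations.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S:=Z(z)\cup\{z\}$. Written out in coordinates, $\norm{\cdot}_S$ is comparable to the maximum of the absolute values of at most $C$ explicit linear functionals. It is therefore comparable to the square root of the sum of their squares. The Gram--Schmidt process for this Euclidean norm gives a basis $w_1,\dots,w_m$ of the Whitney fields on $S$, with $m\le C$ and
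\[
c|a|\le\Bigl\|\sum_ia_iw_i\Bigr\|_S\le C|a|\qquad(a\in\R^m).
\]
Put
\[
\psi_a:=\W_{S,\R}\Bigl(\sum_ia_iw_i\Bigr),\qquad\phi_a:=\psi_a-T\psi_a .
\]
The function $\phi_a$ is linear in $a$, vanishes on $E$, and satisfies $\norm{\phi_a}\le C_0|a|$ for a controlled constant $C_0$. Define $G_z$ by
\[
G_z(x)a:=C_0^{-1}\nabla\phi_a(x).
\]
Since $C_0^{-1}\phi_a\in\N$ for $|a|\le1$, conclusion (A) holds.

Let $\phi\in\N$. The field $(\phi,\nabla\phi)|_S$ equals $\sum a_iw_i$ for some $a$ with $|a|\le C$. Then $\psi_a=\phi=0$ on $Z(z)$, so $\nabla T\psi_a(z)=0$. Hence $\nabla\phi_a(z)=\nabla\psi_a(z)=\nabla\phi(z)$, which proves (B).

To compute $G_z(x)$, we query Theorem \ref{thm.FK} at $z$ and at $x$. It then remains to find the $w_i$ and, for each coordinate vector $a$, to evaluate $\nabla\psi_a$ at $x$ and $\psi_a$ on $Z(x)$. This takes $C$ operations by Lemma \ref{lem.Whitney}(C).
\end{proof}

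\subsection{A Lipschitz family of ellipsoids}

The axes of $\sigma(x)$ may have very different lengths. To capture the $j$-th axis, we patch the local ellipsoids at the scale of that axis, after shortening the longer axes to the same scale.

\begin{lemma}\label{lem.global}
There is a matrix-valued function $A$ on $E$, with $n$ rows and a fixed finite set of columns, such that the following hold.
\begin{enumerate}[(A)]
\item $|A(x)-A(y)|\le C|x-y|$ for $x,y\in E$.
\item $c\,\sigma(x)\subset\Ell(A(x))\subset C\sigma(x)$ for $x\in E$. In particular, $A(x)A(x)^*$ is positive definite.
\item The $n\times n$ matrices $A(x)A(x)^*$, $x\in E$, can all be computed using $CN\log N$ operations and $CN$ storage.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the scales.} For $j=1,\dots,n$ and $x\in\Rn$, let
\[
\rho_j(x):=\inf_{\dim V=j-1}\ \sup_{\phi\in\N}\dist(\nabla\phi(x),V)
\]
be the corresponding Kolmogorov width of $\sigma(x)$. Each $\nabla\phi$ is $1$-Lipschitz and bounded by $1$, so the same is true of $\rho_j$. Write $s_j:=s_j(G_x(x))>0$. By \eqref{eq.minmax} and Lemma \ref{lem.local}, we have $s_j\le\rho_j(x)\le Cs_j$.

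Let $e_j$ be the sum of the principal $j\times j$ minors of $G_x(x)G_x(x)^*$, and let $e_0=1$. This is the $j$-th elementary symmetric function of $s_1^2,\dots,s_n^2$, so $(s_1\cdots s_j)^2\le e_j\le2^n(s_1\cdots s_j)^2$. Consequently $t_j(x):=(2^{-n}e_j/e_{j-1})^{1/2}$ satisfies
\begin{equation}\label{eq.scales}
0<t_j(x)\le s_j(G_x(x))\le\rho_j(x)\le Kt_j(x).
\end{equation}
Thus Lemma \ref{lem.balls} applies to $\rho_j$ and $t_j$. One evaluation of $t_j$ costs $C\log N$ operations.

\emph{Step 2: one block for each ball.} Let $B\in\B(t_j)$. Write $z=z_B$, $t=t_j(z)$, and $G=G_z(z)$. Define
\[
R:=t\,G^*(GG^*+t^2\,\Id)^{-1},\qquad A_{j,B}(x):=G_z(x)R .
\]
As $s$ runs over the singular values of $G$, the singular values of $R^*$ are $ts/(s^2+t^2)\le1/2$. By Lemma \ref{lem.local}(A), the function $A_{j,B}$ is $\frac12$-Lipschitz, and $\Ell(A_{j,B}(x))\subset\sigma(x)$ for all $x$.

The singular values of $A_{j,B}(z)=GR$ are $ts^2/(s^2+t^2)$. All of them are at most $t$. The $j$ largest are at least $t/2$, because $s_j(G)\ge t$. Since $|x-z|\le t/2$ on $B$, we obtain
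\begin{equation}\label{eq.block}
|A_{j,B}(x)|\le2t\le C\delta_B\quad\text{and}\quad s_j(A_{j,B}(x))\ge t/4\ge c\rho_j(x)\qquad\text{for }x\in B .
\end{equation}
The first estimate and $|\nabla\chi_B|\le C/\delta_B$ show that $\chi_BA_{j,B}$ is $C$-Lipschitz on $\Rn$.

\emph{Step 3: the matrix $A$.} Form $A(x)$ by placing side by side the $n\times n$ blocks $\chi_B(x)A_{j,B}(x)$, where $1\le j\le n$ and $B$ runs over the balls of $\B(t_j)$ that meet $E$. At any point, at most $C$ blocks are nonzero. This gives (A), and also the inclusion $\Ell(A(x))\subset C\sigma(x)$. Moreover,
\[
A(x)A(x)^*=\sum_{j=1}^n\ \sum_{B\in\B(t_j),\,B\ni x}\chi_B(x)^2A_{j,B}(x)A_{j,B}(x)^* .
\]
By Lemmas \ref{lem.balls}(C) and \ref{lem.local}(C), this sum can be computed in $C\log N$ operations for each $x$. This gives (C).

It remains to prove the first inclusion in (B). Fix $x\in E$. For each $j$, some $B\in\B(t_j)$ has $\chi_B(x)=1$. Hence, by \eqref{eq.block} and \eqref{eq.scales},
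\[
s_j(A(x))\ge c\,s_j(G_x(x))\qquad(j=1,\dots,n).
\]
So the volume of $\Ell(A(x))$ is at least $c$ times that of $\Ell(G_x(x))$. On the other hand, $\Ell(A(x))\subset C\sigma(x)\subset C\Ell(G_x(x))$. Make a linear change of variables that turns $\Ell(G_x(x))$ into the unit ball. The semi-axes of $\Ell(A(x))$ are then at most $C$, and their product is at least $c$. Each of them is therefore bounded below by a controlled constant. Thus $\Ell(A(x))\supset c\Ell(G_x(x))$, and Lemma \ref{lem.local}(B) completes the proof.
\end{proof}

\section{Theorems \ref{thm.op} and \ref{thm.alg} and Algorithm \ref{alg.1}}

\subsection{The extension operator}

Let $I\ne\R$, $f:E\to I$, and $M>0$. With $A$ as in Lemma \ref{lem.global}, define functions on $E$ by
\begin{equation}\label{eq.p}
g:=\nabla Tf,\qquad r:=\sqrt{h_I(f)/M},\qquad p:=r^2(AA^*+r^2\,\Id)^{-1}g .
\end{equation}
Since $p=0$ wherever $r=0$, the field $(f,p)$ is $I$-admissible. We set
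\[
\E_I(f,M):=\W_{E,I}(f,p),\qquad\E_I(f,0):=0 .
\]
For $M>0$, the function $\E_I(f,M)$ takes its values in $I$ and agrees with $f$ on $E$, by Lemma \ref{lem.Whitney}(A). The next lemma bounds its norm.

\begin{lemma}\label{lem.main}
Let $M>0$. Suppose that for each $x\in E$ there is a function $H_x\in C^2(\Rn)$ with
\begin{equation}\label{eq.hyp}
H_x=f\text{ on }E,\qquad\norm{H_x}\le CM,\qquad|\nabla H_x(x)|^2\le CMh_I(f(x)).
\end{equation}
Then $\norm{\E_I(f,M)}\le C'M$ for a controlled constant $C'$.
\end{lemma}

\begin{proof}
Dividing $f$ and $I$ by $M$ leaves $r$ unchanged and divides $g$ and $p$ by $M$. So we may assume that $M=1$. By Lemma \ref{lem.Whitney}(B), it suffices to show that $|p|\le Cr$ and $\norm{(f,p)}_E\le C$. By \eqref{eq.hyp} we have $\norm{Tf}\le C$, and hence $\norm{(f,g)}_E\le C$.

\emph{The function $r$ is Lipschitz.} Let $x,y\in E$. Since $h_I$ is $1$-Lipschitz and $|\nabla H_x(x)|\le Cr(x)$, Taylor's theorem for $H_x$ gives
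\[
r(y)^2\le r(x)^2+|f(y)-f(x)|\le r(x)^2+Cr(x)|x-y|+C|x-y|^2 .
\]
Therefore $r(y)\le r(x)+C|x-y|$. It follows that the block matrix
\[
Q(x):=\bigl[\,A(x)\ \ \ r(x)\,\Id\,\bigr]
\]
is $C$-Lipschitz on $E$. Note that $QQ^*=AA^*+r^2\,\Id$.

\emph{Pointwise estimates.} The function $Tf-H_x$ vanishes on $E$ and has norm at most $C$. Hence
\[
g(x)-\nabla H_x(x)\in C\sigma(x)\subset C\Ell(A(x)).
\]
As $|\nabla H_x(x)|\le Cr(x)$, the equation $Q(x)\xi=g(x)$ has a solution of norm at most $C$. The solution of least norm is
\[
\xi:=Q^*u=(A^*u,\,ru),\qquad\text{where }u:=(QQ^*)^{-1}g .
\]
Therefore
\begin{equation}\label{eq.xi}
|\xi|\le C,\qquad|A^*u|\le C,\qquad r|u|\le C\qquad\text{on }E .
\end{equation}
Since $p=r^2u$, we get $|p|\le Cr$. We also get $g(x)-p(x)=A(x)A(x)^*u(x)\in C\sigma(x)$. By \eqref{eq.sigma} and the bound on $(f,g)$, it follows that
\[
|p(x)|\le C,\qquad|f(y)-f(x)-p(x)\cdot(y-x)|\le C|x-y|^2\qquad(x,y\in E).
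\]

\emph{The function $p$ is Lipschitz.} Let $x,y\in E$, labeled so that $r(y)\le r(x)$. Plain letters will denote values at $x$, and letters with subscript $1$ will denote values at $y$. Put $\Delta:=Q_1-Q$, so that $|\Delta|\le C|x-y|$. We have $Q_1Q_1^*u_1=g_1$ and
\[
Q_1Q_1^*u=Q_1(\xi+\Delta^*u)=g+\Delta\xi+Q_1\Delta^*u .
\]
Subtracting, we find
\[
u_1-u=(Q_1Q_1^*)^{-1}(g_1-g-\Delta\xi)-(Q_1Q_1^*)^{-1}Q_1\Delta^*u .
\]
Every singular value of $Q_1$ is at least $r_1$. Hence $r_1^2|(Q_1Q_1^*)^{-1}|\le1$ and $r_1|(Q_1Q_1^*)^{-1}Q_1|\le1$. Using \eqref{eq.xi} and $r_1\le r$, we obtain
\[
r_1^2|u_1-u|\le|g_1-g|+|\Delta|\,|\xi|+|\Delta|\,r_1|u|\le C|x-y| .
\]
Finally,
\[
|p_1-p|\le r_1^2|u_1-u|+(r-r_1)(r+r_1)|u|\le C|x-y| .
\]
Thus $\norm{(f,p)}_E\le C$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm.op}}

\begin{proof}
Suppose that $\norm{f}_{C^2(E,I)}\le M$. If $M=0$, then $f=0$ and $0\in I$, so (A) holds. If $M>0$, choose $H:\Rn\to I$ with $H=f$ on $E$ and $\norm H\le CM$. By Lemma \ref{lem.Glaeser}, condition \eqref{eq.hyp} holds with $H_x=H$ for every $x$. Lemma \ref{lem.main} now gives (A).

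By Lemma \ref{lem.Whitney}(C), the jet $\jet_x\E_I(f,M)$ depends on $f$ only through the values of $f$ and $p$ on $Y(x)$. By \eqref{eq.p}, the vector $p(y)$ depends on $f$ only through its values on $\{y\}\cup Z(y)$. Hence
\[
S(x):=\bigcup_{y\in Y(x)}\bigl(\{y\}\cup Z(y)\bigr)
\]
is a source of $\Xi_{I,x}$. It has controlled size and does not depend on $I$. This proves (B).
\end{proof}

\subsection{Proof of Theorem \ref{thm.alg}}

\begin{proof}
The one-time work consists of that in Theorem \ref{thm.FK} and that in Lemma \ref{lem.global}(C). For each $y\in E$ we store $Z(y)$, the coefficients of the linear map $f\mapsto\nabla Tf(y)$, and the matrix $A(y)A(y)^*$. This takes $CN\log N$ operations and $CN$ storage.

Given a query $(I,x)$, we produce $Y(x)$ and the procedure of Lemma \ref{lem.Whitney}(C) in $C\log N$ operations. We then look up the stored data for the points of $Y(x)$. These data form an efficient representation of $\Xi_{I,x}$. Indeed, from $f|_{S(x)}$ and $M>0$, formula \eqref{eq.p} yields $p|_{Y(x)}$ in $C$ operations, and the procedure yields $\Xi_{I,x}(f,M)$ in $C$ more. For $M=0$ the output is $0$.
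\end{proof}

Algorithm \ref{alg.1} answers the query $(I,x)$ and evaluates the resulting map at $(f,M)$.

\section{Theorem \ref{thm.fp} and Algorithm \ref{alg.2}}

\subsection{Proof of Theorem \ref{thm.fp}}

We use the corresponding result without constraints.

\begin{theorem}[Fefferman \cite{F09}]\label{thm.F}
Using $CN\log N$ operations and $CN$ storage, we can compute from $E$ a list of at most $CN$ subsets $S'_\ell\subset E$, each with at most $C$ points, such that $\norm{f}_{C^2(E)}\le C\max_\ell\norm{f}_{C^2(S'_\ell)}$ for every $f:E\to\R$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.fp}]
Let $S_1,\dots,S_L$ consist of the sets $S'_\ell$ and the $N$ sets $\{x\}\cup Z(x)$, $x\in E$. The bounds on work and storage, conclusion (A), and the first inequality in (B) are immediate.

Let $M>\max_\ell\norm{f}_{C^2(S_\ell,I)}$. Theorem \ref{thm.F} gives $\norm{f}_{C^2(E)}\le CM$. Given $x\in E$, choose $H:\Rn\to I$ with $\norm H\le CM$ and $H=f$ on $\{x\}\cup Z(x)$. Put
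\[
H_x:=H+T(f-H|_E).
\]
Then $H_x=f$ on $E$ and $\norm{H_x}\le CM$. Since $f-H$ vanishes on $Z(x)$, we have $\nabla H_x(x)=\nabla H(x)$. Lemma \ref{lem.Glaeser}, applied to $H$, shows that \eqref{eq.hyp} holds. By Lemma \ref{lem.main}, the function $\E_I(f,M)$ is an interpolant of $f$ with values in $I$ and norm at most $CM$. Letting $M$ decrease to the maximum proves (B).
\end{proof}

\subsection{Explanation of Algorithm \ref{alg.2}}

By Theorem \ref{thm.fp}, it suffices to estimate $\norm{f}_{C^2(S,I)}$ in $C$ operations when $\#S\le C$. We do this as in \cite[Section 3.3]{FJL}. By Taylor's theorem and Lemmas \ref{lem.Glaeser} and \ref{lem.Whitney}, this norm is within a controlled factor of the minimum of
\[
\norm{(f,p)}_S+\sum_{x\in S,\ h_I(f(x))>0}\frac{|p(x)|^2}{h_I(f(x))}
\]
over all $p$ for which $(f,p)$ is $I$-admissible. Replace the first term by a comparable maximum of at most $C$ affine functions of $p$, and introduce one more variable to bound that maximum. The result is a convex quadratic program of controlled size. Its Karush--Kuhn--Tucker conditions split into at most $C$ systems of linear equations and inequalities, which can be solved by elimination in $C$ operations.

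\end{document}
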